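# The inverse Ising problem beyond the small-correlation expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-correlation expansion gives explicit formulas for the couplings of an Ising model in terms of its magnetizations and correlations. For magnetized spins, these formulas can be wrong at leading order even when every correlation tends to zero. We derive a non-perturbative formula that repairs this failure, for heterogeneous magnetizations and correlations of any sign, and we prove an error bound for it. It reduces to the loop sum up to an explicit, sharp threshold on the largest eigenvalue of the correlation matrix. Above the same threshold, computing the entropy is NP-hard.

## 1. Introduction

Multi-neuron recordings are commonly described by the Ising model that reproduces the measured magnetizations and pair correlations. Each pair is usually weakly correlated, which suggests expanding the couplings in powers of the correlations. Here we determine the solution in this limit without using a series.

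### 1.1 Some results from the literature

**Explicit formulas.** Sessak and Monasson [1] expanded the entropy in the correlations and summed its loop and two-spin diagrams. Later work gave Bethe formulas [2], an adaptive cluster expansion [3], further resummations [4] and systematic diagrammatic rules [5]. For weak correlations, the leading term of the resummed formulas is the loop sum, also called mean-field inversion.

**Models with several states.** Rostami, Porta Mana and Helias [6] found that the Sessak–Monasson formula fails on 159 weakly correlated neurons, because the true model has a second, very rare state. For uniform populations with correlations of order one, the two-state solution is known [7]. Mean-field inversion has been adapted to several states by clustering the measured configurations [8], but this needs the configurations themselves.

**Rigorous results.** The errors in mean-field estimates of the free energy [9] are too large to resolve the contribution of weak correlations. Inference from moments is hard in general [10], although higher-order correlations can make it tractable [11]. Sampling from a given Ising model has a sharp computational threshold in terms of the spectrum of the couplings [12].

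### 1.2 Outline

Section 2 gives the formula and its error bound, and section 3 works out a simple case. Section 4 contains the proof. Section 5 establishes the threshold of the loop sum and the matching hardness result. To our knowledge, the general formula and these threshold theorems are new. Technical calculations are in the appendices.

## 2. The inverse Ising problem for weak correlations

### 2.1 Notations

We prescribe magnetizations $m_i$ and connected correlations $c_{ij}$ for $N$ spins $\sigma_i=\pm1$. As in [1], let $L_i=c_{ii}=1-m_i^2$, and let $M_{ij}=c_{ij}/\sqrt{L_iL_j}$ for $i\ne j$, with $M_{ii}=0$. We set

$$\Gamma=1+M,\qquad b_i=\sum_jM_{ij}^2,\qquad b=\max_i b_i,\qquad B=\sum_ib_i .$$

Except in section 5.2, we assume

$$|m_i|\le m_*<1,\qquad \Lambda^{-1}\preceq\Gamma\preceq\Lambda. \tag{1}$$

The constant $\Lambda$ is arbitrary, and weak correlation means small $b$. We fix an exponent $0<\gamma<1/2$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $m_*,\Lambda,\gamma$, but not on $N$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

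Let $\pi$ be the law of independent spins with means $m_i$. The variable $\xi_i=(\sigma_i-m_i)/\sqrt{L_i}$ takes two values $u_i^-<0<u_i^+$ and satisfies

$$\xi_i^2=1+s_i\xi_i,\qquad s_i=-2m_i/\sqrt{L_i}.$$

Write $D(\nu)=\mathrm{KL}(\nu\|\pi)$ for the relative entropy. The entropy lost to correlations is

$$\Delta S=\min\{D(\nu):\ \langle\xi\rangle_\nu=0,\ \langle\xi\xi^T\rangle_\nu=\Gamma\}.$$

The minimizer $\mu^*$ solves the inverse problem. Its couplings and fields are finite if some strictly positive $\nu$ satisfies the constraints [13, Theorem 3.3].

A symmetric matrix $A$ defines the Ising model $\mu_A=\pi\,e^{\xi^TA\xi/2}/Z(A)$, whose parameters are

$$J_{ij}=\frac{A_{ij}}{\sqrt{L_iL_j}},\qquad h_i=\tanh^{-1}m_i-\sum_{j\ne i}J_{ij}m_j-\frac{A_{ii}m_i}{L_i}. \tag{2}$$

We will use the standard identities

$$\log Z(A)=\max_\nu\left[\tfrac12\langle\xi^TA\xi\rangle_\nu-D(\nu)\right],\qquad \mathrm{KL}(\mu^*\|\mu_A)=\Delta S-\tfrac12\operatorname{Tr}A\Gamma+\log Z(A). \tag{3}$$

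The loop sum of [1] estimates the interaction matrix and $\Delta S$ by

$$A^\circ=1-\Gamma^{-1},\qquad \Phi^\circ=-\tfrac12\log\det\Gamma .$$

Since $\operatorname{Tr}M=0$ and $\Gamma^{-1}=1-M+M\Gamma^{-1}M$, assumption (1) gives

$$\Phi^\circ\asymp B,\qquad 0\le(\Gamma^{-1})_{ii}-1\lesssim b_i. \tag{4}$$

Finally, let $k_i(u)$ be the relative entropy, with respect to $\pi_i$, of one spin with $\langle\xi_i\rangle=u$. Its non-Gaussian part is $g_i(u)=k_i(u)-u^2/2$. We have

$$k_i''(u)=\frac1{1+s_iu-u^2}\ge L_i,\qquad k_i(u)\asymp u^2. \tag{5}$$

### 2.2 The formula

Let $z$ be a random vector in the box $\mathcal B=\prod_i[u_i^-,u_i^+]$, and let $Q=\langle zz^T\rangle$. We minimize over all laws of $z$ with $Q\prec\Gamma$:

$$\boxed{\ \Phi=\min\Big\{\sum_i\langle g_i(z_i)\rangle-\tfrac12\log\det(\Gamma-Q)\Big\},\qquad A=1-(\Gamma-Q)^{-1}\ } \tag{6}$$

Here $A$ is evaluated at the minimum. The problem is convex, and the choice $z=0$ gives the loop sum.

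By Carathéodory's theorem, we may take finitely many states $z^a$, with probabilities $t_a$. Their magnetizations are $m_i^a=m_i+\sqrt{L_i}z_i^a$, and the couplings read

$$J_{ij}=-\Big[\Big(c-\sum_at_a(m^a-m)(m^a-m)^T\Big)^{-1}\Big]_{ij}.$$

We thus subtract the contribution of these states before inverting the correlations. The states and their weights are computed from $m$ and $c$ alone.

**Theorem 1.** *Let $P=1-A$ and $\tau=b\,\|P\|\log(e+\|P\|)$. If $\tau$ is below a constant, the inverse problem has a solution with finite parameters. With $\hat A=A/(1+\tau^\gamma)$,*

$$|\Delta S-\Phi|\lesssim\tau^\gamma B,\qquad \mathrm{KL}(\mu^*\|\mu_{\hat A})\lesssim\tau^\gamma B. \tag{7}$$

*Moreover, we always have $\Phi\asymp B$ and $1\le\|P\|\lesssim1+B$.*

The relative error is therefore $O(\tau^\gamma)$. For $r$ delocalized collective modes of strength of order one, we have $b\asymp r/N$ and $B\asymp r$. The formula is then asymptotically exact whenever $r^2\log(2+r)=o(N)$.

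To interpret (6), we introduce the mean-field free-energy gain

$$F(A)=\max_{z\in\mathcal B}\Big[\tfrac12z^TAz-\sum_ik_i(z_i)\Big]\ge0 .$$

We will show in section 4.1 that

$$\Phi=\max_{A'\prec1}\left[\tfrac12\operatorname{Tr}A'\Gamma+\tfrac12\log\det(1-A')-F(A')\right], \tag{8}$$

with the maximum at $A'=A$. The loop sum omits the last term.

## 3. A simpler case: a uniform population

Define

$$\frac1{\kappa(m)}=(1-m^2)\frac{\tanh^{-1}m}{m},\qquad \lambda_c(m)=\frac1{1-1/\kappa(m)},$$

with $\lambda_c(0)=\infty$. Appendix A proves the following form of the Kearns–Saul inequality [14]:

$$k(u)\ge\frac{u^2}{2\kappa}+\frac{L^2}{12}u^2(u-s)^2,\qquad k(s)=\frac{s^2}{2\kappa}. \tag{9}$$

The point $u=s$ corresponds to reversing the magnetization.

Take $m_i=m\ne0$ and $M_{ij}=(\lambda-1)/(N-1)$, with $\lambda>1$ fixed. Then $\lambda$ is the largest eigenvalue of $\Gamma$. Choosing $A'_{ij}=a/N$ in (8), with $0\le a\le1/\kappa$, gives $F(A')=0$. Hence

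$$\Phi\ge\max_{0\le a\le1/\kappa}\tfrac12\left[a\lambda+\log(1-a)\right].$$

Substitution in (6) shows that this bound is attained as $N\to\infty$. For $\lambda\le\lambda_c$ we take $z=0$. For $\lambda>\lambda_c$ we take $z=(s,\dots,s)$ with probability

$$t=\frac{\lambda-\lambda_c}{Ns^2}, \tag{10}$$

and $z=0$ otherwise.

By Theorem 1, $\Delta S$ has the same limit. It is convex in $\lambda$, with derivative $NLJ^*/2$, where $J^*$ is the exact coupling. The limit is differentiable, so the derivatives converge:

$$NJ^*\longrightarrow\min\left\{\frac{1-1/\lambda}{1-m^2},\ \frac{\tanh^{-1}m}{m}\right\}. \tag{11}$$

The Sessak–Monasson formula always gives the first branch, since its two-spin correction is $O(N^{-2})$. Above $\lambda_c$ it is wrong by a constant factor, although all correlations are $O(1/N)$.

We can check this against published numbers. The data of [6] have mean firing probability $0.0499$ and mean Pearson correlation $0.00319$. These values give $\lambda_c\simeq1.45$, reached at $N\simeq142$, and (10) tends to about $1/5400$. In the uniform model of [6], a second peak appears for $N$ above about 150, and settles roughly 6000 times below the first.

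## 4. Derivation of the formula

We first study the optimum in (6). We then show that no distribution does appreciably better than $\Phi$, and finally construct one that nearly attains it.

Choose $\gamma<\gamma'<1/2$, and set $\epsilon=\tau^{\gamma'}$ and $\epsilon'=\epsilon\log(1/\epsilon)$. Thus $\sqrt\tau\ll\epsilon\ll\epsilon'\ll\tau^\gamma$ for small $\tau$.

### 4.1 Properties of the optimum

The minimum exists by compactness, and $Q$ is unique by strict convexity. Move an infinitesimal probability to an arbitrary point of $\mathcal B$. Optimality then shows that the law is supported on the minimizers of

$$\sum_ig_i(z_i)+\tfrac12z^TPz=\sum_ik_i(z_i)-\tfrac12z^TAz .$$

The minimum of this expression is $-F(A)$. Averaging, and using $P(\Gamma-Q)=1$, gives

$$\Phi+F(A)=\tfrac12\operatorname{Tr}A\Gamma+\tfrac12\log\det P. \tag{12}$$

For every $A'\prec1$ and $G\succ0$, concavity of $\log\det$ gives

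$$\operatorname{Tr}A'G+\log\det(1-A')\le\operatorname{Tr}G-N-\log\det G. \tag{13}$$

Take $G=\Gamma-Q$ and use $F(A')\ge\frac12\operatorname{Tr}A'Q-\sum_i\langle k_i(z_i)\rangle$. The bracket in (8) is then at most $\Phi$. Together with (12), this proves (8).

For $t=1-m_*^2$, equation (5) gives $F(tA^\circ)=0$. Inserting $tA^\circ$ in (8) and using concavity, we find $t\Phi^\circ\le\Phi\le\Phi^\circ$. Thus $\Phi\asymp B$.

For any $P\succ0$, define

$$\alpha_i=|P_{ii}-1|+|(P^{-1})_{ii}-1| .$$

**Lemma 2.** *At the optimum, $\alpha_i\lesssim\|P\|b_i$, $\ \sum_i\alpha_i+F(A)\lesssim B$, and $1\le\|P\|\lesssim1+B$.*

*Proof.* Since $(P^{-1})_{ii}=1-Q_{ii}$, we have

$$a_i:=(AP^{-1}A)_{ii}=P_{ii}-1-Q_{ii}\ge0,\qquad \alpha_i=a_i+2Q_{ii}.$$

The derivative $k_i'$ diverges at the ends of its interval. The optimal states are therefore interior and satisfy $(Az)_i=k_i'(z_i)$. The diagonal of $A\Gamma=M-Q+AQ$ now gives

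$$(AM)_{ii}=a_i+\langle z_ik_i'(z_i)\rangle\ge a_i+L_iQ_{ii}\gtrsim\alpha_i .$$

By Cauchy–Schwarz, $(AM)_{ii}^2\le b_i(A^2)_{ii}\le b_i\|P\|a_i$. This proves the first claim.

The matrix $\Gamma_1=\Gamma+M/(2\Lambda)$ has unit diagonal and spectrum in $[1/(2\Lambda),2\Lambda]$, so it also obeys (4). Equations (12) and (13), with $G=\Gamma_1$, give

$$\Phi+F(A)+\frac{\operatorname{Tr}AM}{4\Lambda}\le-\tfrac12\log\det\Gamma_1\lesssim B .$$

This proves the second claim. Finally, $P_{ii}\ge1$ and $\|P\|-2\le\operatorname{Tr}(P+P^{-1}-2)=\sum_ia_i$. ∎

### 4.2 Bounding the partition function

The next lemma uses a discrete analogue of the drift representation of Boué and Dupuis [15]. It does not involve $\Gamma$.

**Lemma 3.** *Let $A\prec1$ be any symmetric matrix, $P=1-A$ and $\ell=\log(e+\|P\|)$. Let $\tau$ be small, with $\ell\max_i\alpha_i\lesssim\tau$. Then every spin distribution $\nu$ satisfies*

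$$\tfrac12\langle\xi^TA\xi\rangle_\nu\le(1+\tau^\gamma)\,[D(\nu)+F(A)]-\tfrac12\log\det P+\tau^\gamma\sum_i\alpha_i .$$

*Proof.* Write $P^{-1}=T\operatorname{diag}(d_i)T^T$, where $T=1+Y$ and $Y$ is strictly lower triangular. The $d_i$ are Gaussian conditional variances, so $1/P_{ii}\le d_i\le(P^{-1})_{ii}$. Consequently

$$|d_i-1|\lesssim\alpha_i,\qquad \sum_jY_{ij}^2\lesssim\alpha_i .$$

We reveal the spins one at a time under $\nu$, and set

$$u_i=\langle\xi_i\mid\xi_1,\dots,\xi_{i-1}\rangle,\qquad \eta=\xi-u,\qquad y=Y\eta,\qquad \delta=u-y .$$

The $\eta_i$ are bounded martingale differences. Hence $y_i$ is small with high probability, whatever $\nu$ is. The chain rule gives $D(\nu)=\sum_i\langle k_i(u_i)\rangle$. With $V=D(\nu)+\sum_i\alpha_i$, we obtain $\langle|u|^2+|\delta|^2\rangle\lesssim V$.

We have $\xi=T\eta+\delta$, and $(T^{-1}\delta)_i$ depends only on the spins preceding $i$. The cross term in $\langle\xi^TP\xi\rangle$ therefore vanishes, and

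$$\langle\xi^TA\xi\rangle=\sum_i(1-d_i^{-1})\langle\eta_i^2\rangle+\langle|u|^2-|\delta|^2+\delta^TA\delta\rangle .$$

Here $\langle\eta_i^2\rangle=1+O(\langle|u_i|\rangle)$ and $1-d_i^{-1}\le\log d_i$. Also $\alpha_i|u_i|\le\epsilon u_i^2+\alpha_i^2/\epsilon$. It follows that

$$\tfrac12\langle\xi^TA\xi\rangle+\tfrac12\log\det P-D(\nu)\le\Big\langle\tfrac12\delta^TA\delta-\tfrac12|\delta|^2-\sum_ig_i(u_i)\Big\rangle+O(\epsilon V). \tag{14}$$

To use $F(A)$, we must bring $\delta$ into the box. Let $z$ be the point of $\mathcal B$ nearest to $(1-\epsilon)\delta$, and put $x=(1-\epsilon)\delta-z$. For some constant $c>0$,

$$|z_i|\le|\delta_i|,\qquad |z_i-u_i|\le\epsilon|u_i|+|y_i|,\qquad |x_i|\le|y_i|\,\mathbf 1_{\{|y_i|\ge c\epsilon\}} .$$

The tail bound (A.2) gives $(1+\|P\|)^2\langle|x|^2\rangle\lesssim\tau V$. Moreover,

$$(1-\epsilon)^2\delta^TA\delta\le z^TAz+\epsilon|z|^2+O\!\left((1+\|P\|)^2|x|^2/\epsilon\right).$$

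Since $\frac12z^TAz\le F(A)+\sum_ik_i(z_i)$, the right side of (14) is at most

$$(1+O(\epsilon))F(A)+\sum_i\langle g_i(z_i)-g_i(u_i)\rangle+O(\epsilon V).$$

On the event $|y_i|<c\epsilon$, we bound the $i$-th summand by (A.1). On its complement, we use the boundedness of $g_i$ and (A.2). The sum is $O(\epsilon'V)$, which proves the lemma. ∎

We apply Lemma 3 to the optimum and divide by $1+\tau^\gamma$. Using (3), (12) and Lemma 2, we get

$$\Delta S\ge\tfrac12\operatorname{Tr}\hat A\Gamma-\log Z(\hat A)\ge\Phi-O(\tau^\gamma B). \tag{15}$$

### 4.3 A distribution with the prescribed correlations

We now construct a strictly positive $\nu$ with exactly the prescribed moments and $D(\nu)\le\Phi+O(\epsilon'B)$. Together with (3) and (15), this proves Theorem 1.

**Construction.** Let $z$ have the optimal law, and put $\beta_i=\alpha_i+b_i$. Then $\beta_i\lesssim\tau$ and $\sum_i\beta_i\lesssim B$. Set

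$$z'=(1-\epsilon)(z-\langle z\rangle),\qquad \theta=\frac{\epsilon}{2\Lambda},\qquad G=\Gamma+\theta M-\operatorname{Cov}z' .$$

Since $|\langle z_i\rangle|\lesssim\sqrt\tau$, each $z_i'$ stays inside $[u_i^-,u_i^+]$, at distance at least $2c\epsilon$ from its ends, for some $c>0$. We also have

$$(1-\epsilon)P^{-1}+\epsilon\Gamma_1\preceq G\preceq2\Lambda .$$

Operator convexity of the inverse and concavity of $\log\det$ give

$$(G^{-1})_{ii}\le1+O(\beta_i),\qquad -\log\det G\le\log\det P+O(\epsilon B). \tag{16}$$

We used $\log\det P\ge0$, which follows from $(P^{-1})_{ii}\le1$.

Write $G=(K+Y)(K+Y)^T$, with $K=\operatorname{diag}(\sqrt{d_i})$ and $Y$ strictly lower triangular. Then $\|Y\|\lesssim1$ and

$$\operatorname{Var}z_i'+\sum_jY_{ij}^2=1-d_i\lesssim\beta_i .$$

Let $\zeta$ be independent of $z$ and distributed as $\xi$ under $\pi$, and put $y=Y\zeta$. Let $\tilde y_i$ be $y_i$ clipped to $[-c\epsilon,c\epsilon]$ and then centered. The vector $u=z'+\tilde y$ lies in $\mathcal B$ and satisfies

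$$\langle u_i\rangle=0,\qquad \langle u_i^2\rangle\le1-d_i,\qquad |u_i-z_i|\lesssim\epsilon .$$

Given $(z,\zeta)$, we draw the spins independently. Let $u_i^\pm$ be the endpoint with the sign of $u_i$. We set $\xi_i=u_i^\pm$ with probability $p_i=u_i/u_i^\pm$, and $\xi_i=\zeta_i$ otherwise. Call the resulting law $\nu_1$.

**Entropy.** Given $z$ and the preceding coordinates of $\zeta$ and $\xi$, the mean of $\xi_i$ is $u_i$. Thus $\nu_1$ has the right magnetizations. The chain rule and Jensen's inequality give

$$D(\nu_1)\le\sum_i\langle k_i(u_i)\rangle\le-\tfrac12\sum_i\log d_i+\sum_i\langle g_i(u_i)\rangle\le\Phi+O(\epsilon'B).$$

The last step uses (16) and (A.1).

**Correlations.** Off the diagonal, the covariance of $\xi$ equals that of its conditional mean $w+r$, where

$$w_i=(1-p_i)\zeta_i+y_i+z_i',\qquad r=\tilde y-y .$$

The probability $p_i$ depends only on $z$ and the preceding $\zeta_j$. Therefore, off the diagonal,

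$$\operatorname{Cov}w=YY^T+YK'+K'Y^T+\operatorname{Cov}z',\qquad K'=\operatorname{diag}(1-\langle p_i\rangle).$$

Replacing $K'$ by $K$ would give exactly $(1+\theta)M$. We have $\|K'-K\|\lesssim\sqrt\tau$, $\|Y\|_F^2\lesssim B$ and $\|\operatorname{Cov}w\|\lesssim1$.

For the remainder, (A.2) gives $\operatorname{Tr}\operatorname{Cov}r\lesssim\tau B$. To bound the operator norm, we use the convex Poincaré inequality [16, Theorem 3.17]: a convex function $f$ of independent variables in $[0,1]$ satisfies $\operatorname{Var}f\le\langle|\nabla f|^2\rangle$.

For any vector $v$, the variable $v\cdot r$ is a constant plus a signed sum of the four convex functions $\sum_i(\pm v_i)_+(\pm y_i-c\epsilon)_+$ of $\zeta$. Each has squared gradient at most $\|Y\|^2\sum_iv_i^2\mathbf 1_{\{|y_i|\ge c\epsilon\}}$. Hence $\|\operatorname{Cov}r\|\lesssim\tau$.

Bounding the cross terms by Cauchy–Schwarz, we find that $\nu_1$ has correlation matrix $1+(1+\theta)M+X$, where

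$$X_{ii}=0,\qquad\|X\|\lesssim\sqrt\tau,\qquad\|X\|_F^2\lesssim\tau B .$$

**Exact matching.** Since $\sqrt\tau\ll\theta$, appendix B supplies a strictly positive $\nu_2$ with the right magnetizations, correlation matrix $1-X/\theta$, and $D(\nu_2)\lesssim\tau B/\theta^2$. The mixture

$$\nu=\frac{\nu_1+\theta\nu_2}{1+\theta}$$

has correlation matrix exactly $\Gamma$. By convexity, $D(\nu)\le\Phi+O(\epsilon'B)$. This completes the proof of Theorem 1. ∎

## 5. Further results based on the formula

### 5.1 When the loop sum is correct

**Theorem 4.**

*(a) We have $A=A^\circ$ if and only if $F(A^\circ)=0$. This holds whenever $\|\Gamma\|\le\lambda_c(m_*)$, and then $|\Delta S-\Phi^\circ|\lesssim b^\gamma B$ for small $b$.*

*(b) If $\|\Gamma\|\le\lambda<\lambda_c(m_*)$ and $b$ is small, then $\mathrm{KL}(\mu^*\|\mu_{A^\circ})\lesssim b^\gamma B$. The constants may depend on $\lambda$.*

*(c) Whenever $\mu^*$ exists, $\mathrm{KL}(\mu^*\|\mu_{A^\circ})\ge F(A^\circ)-O(B)$.*

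*Proof.* (a) By the optimality condition of section 4.1 and convexity, $z=0$ is optimal exactly when $F(A^\circ)=0$. The spectral condition says $A^\circ\preceq1/\kappa(m_*)$. This suffices by (9), since $\kappa$ increases with $|m|$. Now $\|P\|\le\Lambda$, so Theorem 1 applies with $\tau\asymp b$.

(b) Put $A'=(1+b^\gamma)A^\circ$. For small $b$, we have $F(A')=0$, and the spectrum of $1-A'$ is bounded away from zero and infinity. Its parameters satisfy $\alpha_i\lesssim b_i$, by (4) and the identities

$$A^\circ=M\Gamma^{-1},\qquad (1-A')^{-1}=1+A'+A'(1-A')^{-1}A' .$$

The same identities show that the derivative of $\log\det(1-tA^\circ)$ is $O(B)$ for $1\le t\le1+b^\gamma$. Lemma 3, applied to $A'$ with $\tau=b$, then gives $\log Z(A^\circ)\le-\Phi^\circ+O(b^\gamma B)$. We conclude by (a) and (3), since $\operatorname{Tr}A^\circ\Gamma=0$.

(c) In (3), take independent spins whose means attain $F(A^\circ)$. This gives $\log Z(A^\circ)\ge F(A^\circ)-O(\sum_i|A^\circ_{ii}|)$, and the last sum is $O(B)$ by (4). ∎

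Parts (a) and (b) place no restriction on $B$, which may be proportional to $N$.

The threshold is sharp. In the uniform population above $\lambda_c$, we have $F(A^\circ)\ge\frac12Ns^2(1/\lambda_c-1/\lambda)$. The loop model is then at relative entropy at least of order $N$ from the solution, whereas the model of Theorem 1 is at $O(N^{-\gamma})$.

The exponent $\gamma$ cannot exceed $1/2$. For disjoint pairs with $m\ne0$, the cubic two-spin term of [1] has relative size $\sqrt b$.

### 5.2 Zero magnetization

Since $\lambda_c(0)=\infty$, we can hope to remove the spectral assumption altogether.

**Theorem 5.** *Let $m=0$ and $\Gamma\succ0$. Set $\rho_i=(\Gamma^{-1})_{ii}-1$ and $\tau=\max_i\rho_i\log N$. For small $\tau$ and large $N$, the inverse problem has a finite solution, and*

$$|\Delta S-\Phi^\circ|+\mathrm{KL}\big(\mu^*\|\mu_{A^\circ/(1+\tau^\gamma)}\big)\lesssim\tau^\gamma\sum_i\rho_i+\frac1N .$$

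*The constants depend only on $\gamma$.*

The largest eigenvalue may now be almost of order $N/\log N$. This includes critical and weakly ordered Curie–Weiss ferromagnets.

*Proof.* We have $F(A^\circ)=0$, $\alpha_i=\rho_i$, $\|\Gamma^{-1}\|\le2N$ and $\Phi^\circ\le\frac12\sum_i\rho_i$. Lemma 3 gives the analogue of (15).

For the opposite bound, take $\theta=N^{-10}$ and factor

$$\Gamma+\theta M=(1+Y)\operatorname{diag}(d_i)(1+Y)^T\succeq(1-2N\theta)\Gamma ,$$

with $Y$ strictly lower triangular. Then $\sum_jY_{ij}^2d_j=1-d_i\le\rho_i+O(N^{-9})$.

Draw the spins successively, with conditional mean $u_i$ equal to $y_i=(Y\eta)_i$ clipped to $[-1,1]$, where $\eta=\xi-u$. The magnetizations vanish by symmetry. Azuma's inequality gives $\langle(u_i-y_i)^2\rangle\le N^{-100}$ and $\langle u_i^4\rangle\lesssim(1-d_i)^2$. Therefore

$$\langle\eta_i^2\rangle=1-\sum_jY_{ij}^2\langle\eta_j^2\rangle+O(N^{-50}).$$

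As $\sum_jY_{ij}^2\le1/2$, induction gives $\langle\eta_i^2\rangle=d_i+O(N^{-50})$. The correlations thus equal those of $\Gamma+\theta M$ up to $O(N^{-50})$ in each entry.

Since $g_i(u)=O(u^4)$ here, the relative entropy is at most $\Phi^\circ+O(\sum_i\rho_i^2+1/N)$. The exact matching step of section 4.3 finishes the proof. ∎

### 5.3 Computational complexity

Formula (6) contains an optimization. Unless P = NP, no efficiently computable expression can match its accuracy on all data above the threshold.

**Theorem 6.** *Fix a rational $m$ with $0<|m|<1$, and fix $\lambda>1$. Consider data with $m_i=m$, $\frac12\preceq\Gamma\preceq\lambda$, and both $b\to0$ and $b^{1/3}B\to0$.*

- *If $\lambda\le\lambda_c(m)$, then $\Delta S$ is computable in polynomial time with additive error $o(1)$.*
- *If $\lambda>\lambda_c(m)$, approximating $\Delta S$ within some positive additive constant is NP-hard.*

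The first statement follows from Theorem 4(a). The second is proved in appendix C.

## 6. Conclusion

For weak correlations, the Ising model that fits the data is described by Gaussian fluctuations together with a mixture of mean-field states. Formula (6) determines both from the magnetizations and pair correlations. The loop sum keeps only the fluctuations. This is always sufficient up to $\lambda_c(m)$, and can fail at leading order beyond it. For a neuron firing with small probability $p$, we have $\lambda_c-1\sim2p\log(1/p)$, so the threshold is low for typical recordings.

These results have several limitations. The formula is exact at leading order only, and the higher diagrams of [1] remain more precise where their series is valid. Above the threshold, our bound involves $\|P\|$, and we have not proved that this dependence can be removed. The constants deteriorate as $m_*\to1$. Finally, we have treated the correlations as exact and have not studied sampling noise.

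## Appendix A. One-spin estimates

**Proof of (9).** Put $\mu=m+\sqrt L\,u$ and $\phi(t)=\sum_{n\ge1}t^n/[2n(2n-1)]$. Then

$$k(u)=\phi(\mu^2)-\phi(m^2)-(\mu-m)\tanh^{-1}m .$$

Since $\phi'(m^2)=\tanh^{-1}(m)/(2m)$, we obtain

$$k(u)-\frac{u^2}{2\kappa}=\phi(\mu^2)-\phi(m^2)-\phi'(m^2)(\mu^2-m^2).$$

Equation (9) follows from $\phi''\ge1/6$ and $\mu^2-m^2=Lu(u-s)$. The expansion $1/\kappa=1-\sum_{n\ge1}2m^{2n}/(4n^2-1)$ shows that $\kappa$ increases with $|m|$.

**Continuity of $g$.** For $u,v\in[u^-,u^+]$ with $|u-v|\lesssim\epsilon$,

$$|g(u)-g(v)|\lesssim\epsilon'(u^2+v^2). \tag{A.1}$$

Indeed, (5) gives $|g'(u)|\lesssim u^2$ on $[u^-/2,u^+/2]$. If one of the two points lies outside this interval, then $u^2+v^2\gtrsim1$. In that case we integrate $g'$, which has only logarithmic singularities at the ends.

**Tails.** Let $y=\sum_jY_j\eta_j$, where the $\eta_j$ are bounded martingale differences. Suppose $\sum_jY_j^2\lesssim\alpha$ and $\alpha\ell\lesssim\tau$, with $\ell\ge1$. For fixed $c>0$, Azuma's inequality gives

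$$\big\langle(1+y^2)\mathbf 1_{\{|y|\ge c\epsilon\}}\big\rangle\lesssim\frac{\alpha}{\epsilon^2}e^{-c'\epsilon^2/\alpha}\lesssim\alpha\tau e^{-2\ell}. \tag{A.2}$$

The last step holds for small $\tau$, because $\epsilon^2/\alpha\gtrsim\ell\,\tau^{2\gamma'-1}$.

## Appendix B. Realizing very small correlations

**Lemma.** *Let $X$ be symmetric with zero diagonal and $\|X\|$ below a constant. There is a strictly positive $\nu$ with magnetizations $m_i$, correlation matrix $1+X$, and $D(\nu)\lesssim\|X\|_F^2$.*

*Proof.* We use the dichotomized Gaussian [17]. Take a Gaussian vector with correlation matrix $1+R$, and threshold its coordinates to obtain the magnetizations $m_i$.

Let $W_n$ be the diagonal matrix of the $n$-th normalized Hermite coefficients of the resulting variables $\xi_i$. Then $\|W_n\|\le1$ and $\|W_1^{-1}\|\lesssim1$. Denoting the entrywise product by $\circ$, the spin correlations equal $X$ when

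$$R=W_1^{-1}\Big(X-\sum_{n\ge2}W_nR^{\circ n}W_n\Big)W_1^{-1}.$$

We have $\|R\circ R'\|\le\|R\|\|R'\|$. For small $\|X\|$, the right side is therefore a contraction of a small operator-norm ball of symmetric zero-diagonal matrices. Its fixed point satisfies $\|R\|_F\lesssim\|X\|_F$, because $\|R^{\circ n}\|_F\le\|R\|^{n-1}\|R\|_F$.

The Gaussian is nondegenerate, so $\nu$ is strictly positive. Thresholding cannot increase relative entropy, so $D(\nu)\le-\frac12\log\det(1+R)\lesssim\|X\|_F^2$. ∎

## Appendix C. Details of the hardness proof

Constants in this appendix may depend on $m$ and $\lambda$.

**A hard quadratic problem.** Consider 3-CNF formulas in which every variable occurs five times. It is NP-hard to distinguish satisfiable formulas from those in which every assignment violates a fixed positive fraction of the clauses [18].

We apply the usual one-in-three reduction, with unknowns in $\{0,1\}$. For each variable we impose $v+\bar v=1$. For each clause $l_1\vee l_2\vee l_3$, we introduce four new unknowns and impose

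$$\bar l_1+p_1+p_2=1,\qquad l_2+p_2+p_3=1,\qquad\bar l_3+p_3+p_4=1 .$$

These equations are solvable exactly when the clause holds. The whole system is thus either solvable (the *yes* case), or every assignment violates a fraction $\gamma_0>0$ of its equations (the *no* case).

Call the unknowns $w_j$. Add a further unknown $f_e\in\{0,1\}$ for each equation $e$, and let $\bar f$ be their average. Define

$$q=q_1+q_2,\qquad q_1=\sum_e\Big(\sum_{j\in e}w_j-f_e\Big)^2,\qquad q_2=\sum_e(f_e-\bar f)^2 .$$

In the yes case, $q$ vanishes on a solution with all $f_e=1$.

In the no case, if $\bar f\le1-\gamma_0/2$, then $q_2=(1-\bar f)|f|^2\ge\gamma_0|f|^2/2$. Otherwise, a fraction at least $\gamma_0/2$ of the equations are violated and have $f_e=1$, so $q_1\ge\gamma_0|f|^2/2$. Also $|w|^2\le|f|^2+q_1$, by integrality.

The form $q$ has bounded operator norm. Dividing by a constant, we obtain a rational $n\times n$ matrix $0\preceq H\preceq1$ such that:

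- in the yes case, $Hx=0$ for some nonzero $x\in\{0,1\}^n$;
- in the no case, $x^THx\gtrsim|x|^2$ for all $x\in\{0,1\}^n$.

**The correlations.** Choose a rational $a$ slightly larger than $1/\kappa$, with $a\le1-1/\lambda$. Put $A_0=a(1-H)$.

Replace each coordinate by a block of $R=n^5$ spins, and let $U$ be the $N\times n$ matrix of normalized block indicators. Define $\Gamma$ by resetting the diagonal of $(1-UA_0U^T)^{-1}$ to one. This lowers each diagonal entry by $O(1/R)$. For large $n$,

$$\tfrac12\preceq\Gamma\preceq\lambda,\qquad \|A^\circ-UA_0U^T\|\lesssim1/R,\qquad b\lesssim1/R,\qquad B\lesssim n .$$

These data are rational and belong to the class of Theorem 6. Since $\tau\lesssim n\log n/R$, Theorem 1 with $\gamma=1/3$ gives $\Delta S=\Phi+o(1)$.

**The no case.** For $v\in[u^-,u^+]^n$, write $v=sx+r$, where $sx$ is a nearest point of $\{0,s\}^n$. We have $v^THv\ge\frac12s^2x^THx-|r|^2$, and hence $|v|^2\lesssim v^THv+|r|^2$. By (9),

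$$\sum_jk(v_j)-\tfrac12v^TA_0v\ge-\tfrac12(a-1/\kappa)|v|^2+\tfrac a2v^THv+\frac{L^2s^2}{48}|r|^2\gtrsim|v|^2,$$

provided the constant $a-1/\kappa$ is small enough.

Now let $z\in\mathcal B$ have block averages $v$. Since $k''\ge L$,

$$\sum_ik(z_i)\ge R\sum_jk(v_j)+\tfrac L2\left(|z|^2-R|v|^2\right).$$

Together these bounds give $\sum_ik(z_i)-\frac12z^TA^\circ z\gtrsim|z|^2$ for large $n$. Thus $F(A^\circ)=0$ and $\Phi=\Phi^\circ$.

**The yes case.** Let $z^0=s\sqrt R\,Ux$, which is an eigenvector of $UA_0U^T$ with eigenvalue $a$. In (6), take $z=z^0$ with probability $\omega/|z^0|^2$, and $z=0$ otherwise. This gives

$$\Phi-\Phi^\circ\le-\tfrac\omega2(1-1/\kappa)-\tfrac12\log[1-\omega(1-a)]+o(1).$$

Since $a>1/\kappa$, the right side tends to a negative constant for small fixed $\omega>0$.

The number $\Phi^\circ$ can be approximated in polynomial time. A sufficiently accurate additive approximation of $\Delta S$ therefore distinguishes the two cases. ∎

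## References

1. V. Sessak, *Inverse problems in spin models*, thesis, arXiv:1010.1960; V. Sessak and R. Monasson, arXiv:0811.3574.
2. H. C. Nguyen and J. Berg, arXiv:1112.3501; F. Ricci-Tersenghi, arXiv:1112.4814.
3. S. Cocco and R. Monasson, arXiv:1110.5416.
4. H. Jacquin and A. Rançon, arXiv:1510.04005.
5. T. Kühn and F. van Wijland, arXiv:2207.11302.
6. V. Rostami, P. Porta Mana and M. Helias, arXiv:1605.04740.
7. S. Amari, H. Nakahara, S. Wu and Y. Sakai, *Neural Comput.* 15 (2003) 127; J. H. Macke, M. Opper and M. Bethge, arXiv:1009.2855.
8. H. C. Nguyen and J. Berg, arXiv:1204.5375; A. Decelle and F. Ricci-Tersenghi, arXiv:1501.03034.
9. A. Basak and S. Mukherjee, *Probab. Theory Relat. Fields* 168 (2017); R. Eldan, *ibid.* 176 (2020).
10. A. Montanari, arXiv:1409.3821; G. Bresler, D. Gamarnik and D. Shah, arXiv:1409.3836.
11. A. Jayakumar, S. Shukla, M. Vuffray, A. Y. Lokhov and S. Misra, arXiv:2602.12449.
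12. A. Galanis, A. Kalavasis and A. V. Kandiros, arXiv:2407.07645.
13. M. J. Wainwright and M. I. Jordan, *Graphical Models, Exponential Families, and Variational Inference* (2008).
14. M. Kearns and L. Saul, *Proc. UAI* (1998); E. Ordentlich and M. J. Weinberger, *IEEE Trans. Inf. Theory* 51 (2005).
15. M. Boué and P. Dupuis, *Ann. Probab.* 26 (1998).
16. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (2013).
17. J. H. Macke, P. Berens, A. S. Ecker, A. S. Tolias and M. Bethge, *Neural Comput.* 21 (2009). For Gaussian rounding in entropy bounds, see also Y. Li and A. Risteski, *NeurIPS* (2016).
18. U. Feige, *A threshold of ln n for approximating set cover*, J. ACM 45 (1998).
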